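# Sharp rates for sparse recovery with a limited number of adaptive rounds

Claude

*Autonomous unpublished manuscript*

## Abstract

Consider the problem of estimating a vector $\beta^*\in\mathbb R^d$ from linear measurements taken in $R$ rounds, each designed after the responses to the earlier rounds are seen. The squared error must be within a factor $1+\varepsilon$ of that of the best $s$-sparse approximation. We show that for every fixed $R\ge 2$ and $\varepsilon$, the optimal number of measurements scales as $s(\log(ed/s))^{1/R}$ for all $1\le s\le d$. This closes the gap left by Kamath and Price, whose lower bound requires $s<2^{(\log(d/s))^{1/R}}$ and whose upper bound has an extra factor $\log^* s$. More generally, we obtain the rate
$$(s+R)\,\big(\varepsilon^{-1}\log(ed/s)\big)^{1/R},$$
with universal constants, over a range in which $R$ may grow and $\varepsilon$ may vanish. The lower bound rests on an entropy estimate for the image of the sparse vectors under an adaptively chosen design. The upper bound is constructive, and runs searches of different precisions inside the same measurement. The entropy estimate also shows that adaptive sparse Fourier sampling needs order $s\log(d/s)$ samples, which removes the $\log\log d$ loss in the bound of Hassanieh, Indyk, Katabi and Price.

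## 1 Introduction

In many high-dimensional problems the statistician chooses the design, and may revise that choice as data arrive. For sparse vectors the gain is large. A design fixed in advance needs order $s\log(d/s)$ measurements, whereas a sequential design can succeed with order $s\log\log(d/s)$. Each revision has a cost, however, such as another experiment or another pass over a data stream. It is therefore natural to ask how much of the gain is available with a prescribed number of revisions.

### 1.1 Problem set-up

We observe responses
$$y_t=\langle X_t,\beta^*\rangle,\qquad t=1,\dots,n,$$
where $\beta^*\in\mathbb R^d$ is arbitrary and the rows $X_t\in\mathbb R^d$ are ours to choose.

**Rounds.** An *$R$-round procedure* divides $\{1,\dots,n\}$ into consecutive intervals $I_1,\dots,I_R$ of fixed sizes $n_1,\dots,n_R\ge0$. The rows in $I_r$ are measurable functions of a random seed and of the responses in earlier rounds. The estimate $\widehat\beta$ is a measurable function of the seed and all responses. It need not be sparse.

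**Accuracy.** Write $T_s(\beta)=\min_{\|\beta'\|_0\le s}\|\beta-\beta'\|_2^2$. A procedure is *$(s,\varepsilon)$-accurate* if
$$\mathbb P\big[\|\widehat\beta-\beta^*\|_2^2\le(1+\varepsilon)T_s(\beta^*)\big]\ge \tfrac23\qquad\text{for every }\beta^*. \tag{1}$$
This is the usual $\ell_2/\ell_2$ guarantee. We study $n_R^*(d,s,\varepsilon)$, the least $n$ for which an accurate $R$-round procedure exists.

### 1.2 Main contributions and related work

For $R=1$ and $\varepsilon\le1$ not too small, the optimal order is $(s/\varepsilon)\log(d/s)$ [6, 14]. Indyk, Price and Woodruff [9] showed that $O((s/\varepsilon)\log\log(d/s))$ adaptive measurements suffice, and Nakos et al. [12] improved the dependence on $\varepsilon$. The paper [9] also gives a two-round procedure with $O((s/\varepsilon)\log(s/\varepsilon)+s\log(d/s))$ measurements. In the other direction, Arias-Castro, Candès and Davenport [1] proved a bound of order $s/\varepsilon$, and Price and Woodruff [15] proved a bound of order $R(\log d)^{1/R}$ using a single spike.

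The closest work is that of Kamath and Price [10]. For constant $R$ and a constant approximation factor, they proved the upper bound $O(s(\log(d/s))^{1/R}\log^*s)$. They proved the lower bound $\Omega(s(\log(d/s))^{1/R})$ under the condition $s<2^{(\log(d/s))^{1/R}}$. This condition excludes all polynomial sparsities. At $s=\sqrt d$, for example, these results do not rule out recovery from $O(s)$ measurements in two rounds.

Theorem 1 removes the restriction on $s$, and Theorem 2 removes the factor $\log^*s$. Together they also identify the dependence on $R$ and $\varepsilon$ over a wide range. Theorem 3 concerns Fourier samples with any number of rounds, for which Hassanieh et al. [7] proved the lower bound $\Omega(s\log(d/s)/\log\log d)$.

Our starting point is the method of Raskutti, Wainwright and Yu [16] for regression with a fixed design. They bound the information in the data, following Yang and Barron [17], by the metric entropy of the image of an $\ell_q$-ball under the design. That entropy is controlled by the column norms alone, however correlated the columns are. The underlying estimates [3] go back to Maurey's sampling argument [13]. We prove a version of this bound that remains valid when the design depends on the data.

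Other ingredients are also borrowed. The spike-plus-Gaussian prior comes from [10, 14, 15], and setting aside well-localized spikes is in the spirit of [10]. Conditioning on a random subset to weaken dependence is familiar from [2, 11]. Our procedure combines the shrinking search of [9], CountSketch [4], and superposition with successive cancellation [5]. It repairs its rare failures by linearity, as in [6, 12].

Section 2 states the results, and Section 3 draws some consequences. Section 4 contains the proofs, with auxiliary lemmas proved in the appendices.

## 2 Main results

Throughout, $1\le s\le d$, and $c,C$ denote positive universal constants whose values may change from line to line. Set
$$\ell=\log(ed/s),\qquad \eta=\log(1+\varepsilon),\qquad \rho=(\ell/\eta)^{1/R}.$$
For $\varepsilon\le1$ we also write $L=\log(16\ell/\varepsilon)$, and we note that $\varepsilon/2\le\eta\le\varepsilon$.

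### 2.1 Arbitrary linear measurements

**Theorem 1 (Lower bounds).** *Let $R\ge2$ and $\varepsilon>0$, and suppose that $\rho\ge\max\{e,1/\eta\}$.*

*(a) We have $n_R^*(d,s,\varepsilon)\ge c\,(s+R)\rho$.*

*(b) If $R=2$, then also $n_2^*(d,s,\varepsilon)\ge c\,(s/\varepsilon)\log\ell$.*

**Theorem 2 (Upper bound).** *Let $R\ge2$ and $\varepsilon\in(0,1]$, and suppose that $\rho\ge e$. Then*
$$n_R^*(d,s,\varepsilon)\le C\Big[(s+R)\rho+\frac{s}{\varepsilon}L\Big].$$

### 2.2 Fourier measurements

Let $U$ be a real orthogonal or complex unitary $d\times d$ matrix with entries of modulus at most $\mu/\sqrt d$. The discrete Fourier and Hadamard matrices have $\mu=1$. A *sampling procedure* observes $n$ entries of $U\beta^*$, each chosen after all earlier ones are seen. In the complex case we require (1) for all $\beta^*\in\mathbb C^d$.

**Theorem 3 (Lower bound for adaptive sampling).** *If $d\ge2^{16}s$, then every $(s,\varepsilon)$-accurate sampling procedure satisfies*
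$$n\ge\min\Big\{\varepsilon d,\ \frac{s\log\lfloor d/s\rfloor}{16\log(1+432\mu^2\varepsilon)}\Big\}.$$

### 2.3 Some intuition

The following comments are heuristic, and are not used in the proofs.

First, locating one spike takes about $\ell$ bits. A measurement in the first round has signal-to-noise ratio about $\varepsilon$, so that round yields $\varepsilon n/s$ bits per spike. Once $b$ bits are known, the design can exclude all but a fraction $e^{-b}$ of the noise, and a measurement carries order $b$ bits. Each later round thus multiplies $b$ by $n/s$. Solving $\varepsilon(n/s)^R=\ell$ gives $n\asymp s\rho$.

Second, this calculation assumes that the contributions of the spikes add like independent variables. After one round the spikes are dependent, and their sum could have $s$ times the predicted variance. That would allow an extra $\log s$ bits per measurement, which ruins the bound for large $s$. We avoid this loss by revealing a random half of the spikes. Twice their contribution predicts the whole sum, and the prediction error has no cross terms.

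Third, one might expect the cost to be $sR\rho$, since a single spike needs $R\rho$ measurements. However, searches at precisions $b,b/2,b/4,\dots$ can occupy different digits of one response. Staggering $R$ searches in this way costs a factor $2^R$ in final precision, which is only a factor $2$ in $\rho$.

## 3 Some consequences

### 3.1 A fixed number of rounds

**Corollary 1.** *Fix $R\ge2$ and $\varepsilon>0$. For all $1\le s\le d$,*
$$n_R^*(d,s,\varepsilon)\asymp s\,(\log(ed/s))^{1/R},$$
*with constants depending only on $R$ and $\varepsilon$.*

For large $\ell$ this follows from Theorems 1 and 2 and monotonicity in $\varepsilon$. For bounded $\ell$ it follows from $s\le n_R^*\le d$; the first inequality is checked in Section 4.2.

### 3.2 Dependence on rounds and accuracy

**Corollary 2.** *Let $\varepsilon\in(0,1]$. The following hold with universal constants.*

*(a) If $R\ge2$ and $\varepsilon\rho\ge L$, then $n_R^*\asymp(s+R)(\ell/\varepsilon)^{1/R}$.*

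*(b) If $\ell\ge8$ and $\varepsilon\ge2/\ell$, then $n_2^*\asymp s\sqrt{\ell/\varepsilon}+(s/\varepsilon)\log\ell$.*

In both cases the hypotheses of Theorems 1 and 2 hold. In case (a), the second term of the upper bound is at most the first. In case (b), we have $L\asymp\log\ell$.

For fixed $\varepsilon$ and large $\ell$, part (a) covers every $2\le R\le\log\ell/(2\log\log\ell)$. In this range, recovering $s$ spikes together is cheaper, by a factor of order $\min\{s,R\}$, than solving $s$ separate one-spike problems of dimension $d/s$.

### 3.3 Comparison to sparse Fourier algorithms

For fixed $\varepsilon$ and $\mu$, Theorem 3 gives $n=\Omega(s\log(d/s))$, the same order as the non-adaptive lower bound. When $s\le d^{1-\Omega(1)}$, this is also the order $s\log d$ achieved by Indyk and Kapralov [8] for Fourier transforms in constant dimension with polynomially bounded signal-to-noise ratio.

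## 4 Proofs of main results

**Basic steps for lower bounds.** We hide one spike in each of $s$ blocks and add Gaussian noise, so that an accurate procedure must locate many spikes. We then count the spikes on which the design concentrates unusually early. Lemma 1 bounds this count by the energy that earlier rounds placed on the remaining spikes.

**Basic steps for the upper bound.** The first round selects $2s$ sets of coordinates, nearly all of which contain at most one significant coordinate. The later rounds locate these coordinates, with $R-1$ searches sharing each measurement from the third round on. A small non-adaptive sketch corrects the failures.

### 4.1 An entropy bound for adaptive designs

Let $J_1,\dots,J_s$ be independent, with $J_i$ uniform on a finite set $B_i$. Consider observations
$$Y_t=\sum_{i=1}^s c_{ti}+z_t,\qquad t=1,\dots,m. \tag{2}$$
Here the $z_t$ are i.i.d. $N(0,1)$ and independent of $J$, and $c_{ti}$ is a bounded measurable function of $(J_i,Y_1,\dots,Y_{t-1})$. A *score* for block $i$ is a function $W_i(J_i,Y)\ge0$ whose average over $J_i\in B_i$ is at most $1$ for each fixed value of $Y$.

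**Lemma 1.** *Let $W_1,\dots,W_s$ be scores. Let $V,U_1,\dots,U_m$ be subsets of $\{1,\dots,s\}$ determined by $(J,Y)$, with $V\subseteq U_t$ for all $t$. Suppose that the tuple $(V,U_1,\dots,U_m)$ takes at most $\Gamma$ values, and that $W_i\ge e^\theta$ for all $i\in V$. Then*
$$\theta\,\mathbb E|V|\le\sum_{t=1}^m\log\Big(1+\mathbb E\sum_{i\in U_t}c_{ti}^2\Big)+2\log\Gamma .$$

*Proof.* Put $v_t=1+\mathbb E\sum_{i\in U_t}c_{ti}^2$, and let $f(y\mid J)$ be the conditional density of $Y$. Let $\kappa_1,\dots,\kappa_s\in\{0,1\}$ be independent fair bits, independent of $(J,Y)$.

Fix a value of the tuple and a value of $\kappa$. Let $q(y\mid J)$ be the density under which the $t$-th observation, given the earlier ones, is Gaussian with variance $v_t$ and mean
$$M_t=\sum_{i\notin U_t}c_{ti}+2\sum_{i\in U_t}\kappa_ic_{ti}.$$
This density does not depend on $J_i$ for $i\in V_0:=\{i\in V:\kappa_i=0\}$. Averaging first over those $J_i$ gives
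$$\mathbb E\Big[\frac{q(Y\mid J)}{f(Y\mid J)}\prod_{i\in V_0}W_i\Big]=\mathbb E_J\int q(y\mid J)\prod_{i\in V_0}W_i(J_i,y)\,dy\le1.$$

By summing over the values of the tuple, we see that the same expectation is at most $\Gamma$ when the actual random tuple and the random $\kappa$ are inserted. Jensen's inequality then yields
$$\frac\theta2\,\mathbb E|V|=\theta\,\mathbb E|V_0|\le\mathbb E\log\frac fq+\log\Gamma .$$

With the actual tuple, $Y_t-M_t=z_t+\sum_{i\in U_t}(1-2\kappa_i)c_{ti}$. The signs $1-2\kappa_i$ are independent of $(J,Y)$, so averaging over them removes all cross terms. Hence $\mathbb E(Y_t-M_t)^2=v_t$, and
$$\mathbb E\log\frac fq=\sum_t\Big[\frac12\log v_t+\frac{\mathbb E(Y_t-M_t)^2}{2v_t}-\frac{\mathbb Ez_t^2}{2}\Big]=\frac12\sum_t\log v_t.\qquad\square$$

### 4.2 Proof of lower bounds

We work in $\mathbb R^D$, where $D=d$, except that $D=2d$ when we identify $\mathbb C^d$ with $\mathbb R^{2d}$. Put $N=\lfloor d/s\rfloor$, and choose disjoint blocks $B_1,\dots,B_s\subseteq\{1,\dots,d\}$ of size $N$. With $J$ as above and an independent $w\sim N(0,I_D)$, take the prior
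$$\beta^*=\sum_{i=1}^se_{J_i}+\sigma w,\qquad\sigma^2=\frac{s}{216\,\varepsilon D}. \tag{3}$$

Given an accurate procedure, fix a seed for which the event in (1) has probability at least $2/3$ under this prior. When $n\le D$, we may assume that the rows are orthonormal. Indeed, we can apply Gram–Schmidt and replace each redundant row by a new orthogonal direction, which preserves the rounds and loses no information.

By rotational invariance and induction on $t$, the variables $z_t=\langle X_t,w\rangle$ are then i.i.d. $N(0,1)$ and independent of $J$. Moreover, given $J$ and the responses, the component of $w$ orthogonal to the rows is a standard Gaussian vector in that subspace. In particular, $Y_t=y_t/\sigma$ follows model (2) with $c_{ti}=X_{t,J_i}/\sigma$.

The next reduction is proved in Appendix A.

**Lemma 2.** *If an accurate procedure uses $1\le n\le\min\{1,\varepsilon\}D$ real measurements, then there are functions $\widehat J_i$ of $Y$ with $\mathbb E|\{i:\widehat J_i=J_i\}|\ge s/4$.*

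#### 4.2.1 Proof of Theorem 1

We first note that $n\ge s$. If $\beta^*$ is standard Gaussian on $s$ fixed coordinates, then (1) demands exact recovery. Fewer than $s$ measurements leave a non-degenerate Gaussian posterior, so exact recovery has probability zero.

The hypothesis gives $\rho^{R-1}=\ell/(\eta\rho)\le\ell$. Thus $\rho\le\ell$, $R\le\ell$ and $\varepsilon\ge\eta\ge1/\ell$, so both claimed rates are at most $2s\ell^2$. We may therefore assume that $\ell$ exceeds a large constant and that $n\le s\ell^2$. Since $d=se^{\ell-1}$, Lemma 2 applies and $\log N\ge\ell/2$.

Put $\gamma=432\varepsilon$, so that $1/(N\sigma^2)\le\gamma$. Define
$$W_{r,i}=\frac{N\sum_{t\in I_r}X_{t,J_i}^2}{\sum_{t\in I_r}\sum_{j\in B_i}X_{t,j}^2}\quad(r\le R),\qquad W_{R+1,i}=N\,\mathbb I[\widehat J_i=J_i], \tag{4}$$
with $0/0=0$. Each $W_{r,i}$ is a score based on the responses before round $r$.

Consider any thresholds $\theta_1,\dots,\theta_{R+1}$ with $\theta_r\ge2^{r+5}$. Let $\tau_i$ be the first $r$ for which $W_{r,i}\ge e^{\theta_r}$, with $\tau_i=\infty$ if there is none. The denominators in (4) sum over $i$ to at most $n_r$. Therefore
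$$\sum_{t\in I_k}\ \sum_{i:\tau_i>k}c_{ti}^2\le\gamma e^{\theta_k}n_k. \tag{5}$$

For each $r\le R+1$, apply Lemma 1 to the responses before round $r$. Take $V=\{i:\tau_i=r\}$, and take $U_t=\{i:\tau_i>k\}$ for $t\in I_k$. These sets are determined by the numbers $\min\{\tau_i,r+1\}$, so $\Gamma\le(r+1)^s$. By (5) and concavity of the logarithm,
$$\theta_r\,\mathbb E|\{i:\tau_i=r\}|\le\sum_{k<r}n_k\log(1+\gamma e^{\theta_k})+2sr .$$

If $\theta_{R+1}\le\log N$, then every correctly located spike has $\tau_i\le R+1$. Divide the last display by $\theta_r$ and sum over $r$. Using Lemma 2 and $\sum_r2sr/\theta_r\le s/8$, we obtain the implication
$$\theta_{R+1}\le\log N\quad\Longrightarrow\quad\frac s8\le\sum_{k=1}^Rn_k\log(1+\gamma e^{\theta_k})\sum_{r>k}\frac1{\theta_r}. \tag{6}$$

**Proof of Theorem 1(a).** Set $u=64n/s\ge64$ and $\alpha=\log(1+\gamma e^{64})$, so that $\alpha\le C\eta$. Choose
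$$\theta_1=64,\qquad\theta_r=(128+\alpha u)u^{r-2}\quad(r\ge2).$$
For every $k$ we have $\log(1+\gamma e^{\theta_k})\le2\theta_{k+1}/u$. For $k=1$ the left side equals $\alpha$, and for $k\ge2$ it is at most $\alpha+\theta_k\le2\theta_k$. Also $\sum_{r>k}1/\theta_r\le2/\theta_{k+1}$. The sum in (6) is thus at most $4n/u=s/16$, which forces $\theta_{R+1}>\log N$.

Since $1\le\eta\rho$, it follows that
$$\eta\rho^R=\ell\le2\theta_{R+1}\le C\eta(\rho+u)u^{R-1}.$$
If $u\le\rho$, this gives $1\le2C(u/\rho)^{R-1}\le2Cu/\rho$. In either case, $n\ge cs\rho$.

This proves part (a) when $R\le7$. For larger $R$ we combine it with the following lemma, which is the one-spike bound of [15] with the dependence on $\varepsilon$ retained. Its proof is in Appendix B.

**Lemma 3.** *Under the present assumptions, if $R\ge8$ then $n\ge cR\rho$.*

**Proof of Theorem 1(b).** Keep $\theta_1$ and $\theta_2$, and take $\theta_3=256+u(\alpha+\gamma e^{\theta_2})$. The sum in (6) is at most $2n/u<s/8$. Hence
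$$\ell/2\le\log N<\theta_3\le\exp\big(C(1+\varepsilon u)\big).$$
For large $\ell$ this gives $\varepsilon u\ge c\log\ell$. $\square$

#### 4.2.2 Proof of Theorem 3

We may assume that the sampled rows are distinct and that $1\le n\le\min\{1,\varepsilon\}d$. A complex sample consists of two real measurements on $\mathbb R^{2d}$. In both the real and the complex case, the resulting real rows are orthonormal, with entries bounded by $\mu/\sqrt d$. Under the prior (3),
$$\sum_{i=1}^sc_{ti}^2\le\frac{s\mu^2}{d\sigma^2}\le432\mu^2\varepsilon .$$

Apply Lemma 1 with $W_i=N\,\mathbb I[\widehat J_i=J_i]$, $V=\{i:\widehat J_i=J_i\}$, $U_t=\{1,\dots,s\}$ and $\Gamma=2^s$. Together with Lemma 2, this gives
$$\frac s4\log N\le2n\log(1+432\mu^2\varepsilon)+2s\log2 .$$
Since $N\ge2^{16}$, the last term is at most $(s/8)\log N$. $\square$

### 4.3 Proof of the achievability result

We now prove Theorem 2. We use one external result.

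**Theorem (Gilbert, Li, Porat and Strauss [6]).** *For $1\le k\le d/2$ and $\varepsilon'\in(0,1]$, there are a random matrix $\Phi$ with $O((k/\varepsilon')\log(d/k))$ rows and a decoder with the following property. For each fixed $x\in\mathbb R^d$, with probability at least $3/4$, the decoder computes from $\Phi$ and $\Phi x$ a vector $\widehat x$ with $\|\widehat x-x\|_2^2\le(1+\varepsilon')T_k(x)$.*

The hypotheses give $\ell/\varepsilon\le\rho^R\le2\ell/\varepsilon$, so that $R\le L$ and $\log\rho\le L$. Define
$$\delta=\frac{\varepsilon}{1000R\ell},\qquad p=\lceil\varepsilon\rho+\log_2(1/\delta)\rceil,\qquad g=\lceil\log_2(2\rho)\rceil,\qquad m=8\cdot2^g,$$
$$Q_\lambda=2^{p2^\lambda},\qquad\zeta^2=\frac{\delta}{3RmQ_0^8},\qquad F=\frac{2701s}{\varepsilon},\qquad K=\Big\lceil\frac{F^2}{\delta s\zeta^4}\Big\rceil .$$
Note that $16\rho\le m\le32\rho$, $Q_0\ge1000$ and $Q_{\lambda+1}=Q_\lambda^2$.

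#### 4.3.1 The procedure

All random choices below are independent.

**Round 1.** Assign each coordinate uniformly to one of $K$ *cells*. Let $B$ be the least odd integer with $B\ge2\log_2(K/(\delta s))$. Repeat the following $B$ times: assign each cell uniformly to one of $\lceil16F\rceil$ bins, give each coordinate a random sign, and measure the signed sum of $\beta^*$ over each bin. For a cell $S$, let $\widehat a_S$ be the median of the absolute responses of its $B$ bins.

Put $s'=\lfloor\varepsilon s/(2\ell)\rfloor$. If $s'\ge1$, also measure $\Phi\beta^*$, with $k=s'$ and $\varepsilon'=\varepsilon/3$.

Select the $2s$ cells with the largest $\widehat a_S$. List them in decreasing order of $\widehat a_S$, and cut the list into consecutive *groups* of $R-1$ cells; the last group may be shorter. Number the positions in each group $o=0,1,\dots$. Each selected cell has a *candidate set* $\mathcal C_S$, initially equal to $S$.

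**Rounds $2,\dots,R$.** In round 2, every selected cell is active at *level* $\lambda=0$. In round $r\ge3$, the cell in position $o$ is active at level $\lambda=g(r-2)-o$ if this number is nonnegative, and is idle otherwise. Write $Q_S=Q_\lambda$ for an active cell $S$.

For each active cell, measure $\sum_{j\in\mathcal C_S}\xi_j\beta^*_j$ with fresh random signs $\xi_j$. Let $A_S$ be the absolute value of the response.

For each group, also make $m$ *reads*. A read draws fresh $h_j$ uniformly from $\{\pm1,\dots,\pm Q_S\}$ for all $j$ in each active cell $S$ of the group, and measures
$$\sum_{S\text{ active in the group}}Q_S^2\sum_{j\in\mathcal C_S}h_j\beta_j^*. \tag{7}$$
In round 2 only, each cell is read on its own, so that (7) has a single term.

After the round, decode each read by passing through its cells in order. At cell $S$, round the current remainder of (7) to the nearest integer multiple $k_SQ_S^2A_S$, and subtract that multiple. Take $k_S=0$ if $A_S=0$. Then keep in $\mathcal C_S$ only the coordinates that satisfy $|h_j|=|k_S|$ in all $m$ reads.

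**Output.** If a final candidate set is a singleton $\{j\}\subseteq S$, set $\widetilde\beta_j=\xi_j\sum_{j'\in S}\xi_{j'}\beta^*_{j'}$, using the signs and the response from round 2. Set all other entries of $\widetilde\beta$ to zero. If $s'=0$, return $\widetilde\beta$. Otherwise decode $\Phi\beta^*-\Phi\widetilde\beta$ and add the result to $\widetilde\beta$.

**Number of measurements.** We have $B=O(\varepsilon\rho+L)$, so the bins cost $O(s\rho+sL/\varepsilon)$. The matrix $\Phi$ has $O(sL)$ rows, and the values $A_S$ cost at most $2sR\le2sL$ measurements. The number of reads is at most
$$2sm+(R-2)\,m\Big\lceil\frac{2s}{R-1}\Big\rceil\le m(4s+R).$$
These add up to the claimed bound.

#### 4.3.2 Analysis of the first round

Fix any $T>T_s(\beta^*)$, and put $\nu^2=\varepsilon T/(2700s)$. The procedure does not depend on $T$.

The *leader* $j_S$ of a nonempty cell is a coordinate at which $|\beta^*_j|$ is largest, with ties broken by index. Put $a_S=|\beta^*_{j_S}|$, with $a_S=0$ for an empty cell. Call $S$ *good* if
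$$\|\beta^*_{S\setminus j_S}\|_2\le\zeta\nu\qquad\text{and}\qquad|\widehat a_S-a_S|\le\nu, \tag{8}$$
and *bad* otherwise. Let $Z_0$ be the number of bad cells plus the number of non-leaders $j$ with $|\beta_j^*|>\nu$.

Let $\mathcal F$ be the set of leaders of the good selected cells with $a_S\ge9\nu$. Let $\mathcal E$ be the set of coordinates with $|\beta_j^*|>\nu$ that are not leaders of good cells, so that $|\mathcal E|\le Z_0$. The following lemma is proved in Appendix C.

**Lemma 4.** *(a) We have $\mathbb EZ_0\le3\delta s$.*

*(b) If $Z_0\le s/2$, then $\|\beta^*_{(\mathcal F\cup\mathcal E)^c}\|_2^2\le T+121s\nu^2$.*

#### 4.3.3 Analysis of the later rounds

Condition on round 1, which fixes the groups and all levels. For a nonempty good selected cell $S$, define the *ideal set* $\mathcal C_S^*$ at the start of a round as follows. It consists of the $j\in S$ with $|h_j|=|h_{j_S}|$ in every earlier read of $S$.

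Call $S$ *regular* if its ideal set after round $R$ is $\{j_S\}$ and if, in every round in which it is active and for every read in that round,
$$\Big|\sum_{j\in\mathcal C_S\setminus j_S}h_j\beta_j^*\Big|\le Q_S\nu,\qquad\Big|\sum_{j\in\mathcal C^*_S\setminus j_S}h_j\beta_j^*\Big|\le\frac{\nu}{Q_S^3},\qquad\Big|\sum_{j\in\mathcal C^*_S\setminus j_S}\xi_j\beta_j^*\Big|\le\frac{\nu}{Q_S^4}. \tag{9}$$
Empty good cells count as regular.

**Lemma 5.** *The expected number of good selected cells that are not regular is at most $3\delta s$.*

*Proof.* Suppose that $S$ is active at level $\lambda$ in a round $r\ge3$. We claim that each non-leader belongs to $\mathcal C_S^*$ with probability at most $Q_\lambda^{-8}$. If $\lambda\le g$, it survived round 2 with probability $Q_0^{-m}=Q_g^{-8}$. If $\lambda>g$, the cell was active at level $\lambda-g$ in round $r-1$, and the survival probability in that round was $Q_{\lambda-g}^{-m}=Q_\lambda^{-8}$.

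The current $h_j$ and $\xi_j$ are centered and independent of $\mathcal C_S$ and $\mathcal C_S^*$. By (8) and Chebyshev's inequality, each inequality in (9) fails with probability at most $\zeta^2$ when $r\ge3$, and at most $Q_0^8\zeta^2$ when $r=2$. Each cell has at most $3Rm$ such inequalities. Hence at most $2\delta s$ cells violate (9) in expectation.

In round $R$, every selected cell is active at a level $\lambda\ge(g-1)(R-2)$. Therefore
$$mp2^\lambda\ge16\rho^{R-1}p\ge16\ell+\log_2(1/\delta).$$
A non-leader thus survives this round with probability at most $\delta s/d$. There are at most $d$ non-leaders, which accounts for the remaining $\delta s$. $\square$

Call a group *sound* if all its cells are good and regular.

**Lemma 6.** *In a sound group, every cell with $\widehat a_S\ge8\nu$ ends with $\mathcal C_S=\{j_S\}$.*

*Proof.* Call these cells large. They form an initial segment of the group, and they satisfy $a_S\ge7\nu$. We show by induction on the round that $\mathcal C_S=\mathcal C_S^*$ for every large cell. This holds at the start of round 2.

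Fix a read and a large active cell $S$. Write $Q=Q_S$ and $k=\operatorname{sign}(\beta^*_{j_S})h_{j_S}$. By (9), we have $|A_S-a_S|\le\nu Q^{-4}$, and the term of $S$ in (7) differs from $kQ^2A_S$ by at most $2\nu/Q$. If the earlier cells in the read have been decoded correctly, these errors, for those cells and for $S$, sum to at most $\nu$.

A later active cell $S'$ has $a_{S'}\le a_S+2\nu$, by the ordering and (8). Whatever its candidate set, the first inequality in (9) bounds its term by $Q_{S'}^3(a_{S'}+\nu)\le2Q_{S'}^3a_S$. The values $Q_{S'}$ are $Q^{1/2},Q^{1/4},\dots$, so the later terms total at most $4Q^{3/2}a_S\le Q^2a_S/5$.

The remainder at $S$ therefore lies within $\nu+Q^2a_S/5<Q^2A_S/2$ of $kQ^2A_S$. Rounding returns $k_S=k$. Proceeding through the large cells in order, and through all reads, completes the induction. $\square$

#### 4.3.4 Completing the proof of Theorem 2

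Let $\mathcal E'$ consist of $\mathcal E$ together with the leaders and the output coordinates of all cells in unsound groups. Let $Z$ be $Z_0$ plus twice the number of cells in unsound groups, so that $|\mathcal E'|\le Z$. By Lemmas 4(a) and 5,
$$\mathbb EZ\le3\delta s+2(R-1)\cdot6\delta s\le12R\delta s .$$
By Markov's inequality, $Z\le\varepsilon s/(2\ell)$ with probability at least $0.97$. On this event, $|\mathcal E'|\le s'$ and $Z_0\le s/2$.

Consider a cell in a sound group. If $a_S\ge9\nu$, then by Lemma 6 and (9) its leader is output, with error at most $\nu$. If $a_S<9\nu$, then any output value has modulus at most $10\nu$, so the error at that coordinate is at most $19\nu$. Lemma 4(b) now gives
$$T_{s'}(\beta^*-\widetilde\beta)\le\|(\beta^*-\widetilde\beta)_{(\mathcal E')^c}\|_2^2\le T+121s\nu^2+2s(19\nu)^2\le(1+\varepsilon/3)T .$$

The matrix $\Phi$ is independent of $\widetilde\beta$. Hence, with probability at least $0.97\cdot\frac34>\frac23$, the final squared error is at most $(1+\varepsilon/3)^2T\le(1+\varepsilon)T$. Letting $T$ decrease to $T_s(\beta^*)$ proves (1). $\square$

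## 5 Discussion

We have determined the number of measurements needed for sparse recovery in any fixed number of rounds, at every sparsity. The bounds continue to match, with universal constants, as long as $\varepsilon\rho\ge L$. As with fixed designs, the lower bound needs only the norms of the relevant columns. Adaptivity helps by increasing those norms. Fourier rows do not permit this, which is why Theorem 3 holds for any number of rounds.

Our theorems do not determine the rate when $\varepsilon\rho$ is much smaller than $L$, apart from the two-round range of Corollary 2(b). This case includes very small $\varepsilon$ and very many rounds. The procedure of Theorem 2 also uses rows with a large dynamic range, and it would be interesting to know how the rate changes when that range is restricted.

## Appendix A: Proof of Lemma 2

Write $\beta^0=\sum_ie_{J_i}$. Let $P$ be the projection onto the span of the rows, and put $v=(I-P)(\widehat\beta-\beta^0)$. Given $(J,Y)$, the variable $G=\langle v,w\rangle/\|v\|_2$ is standard normal; we set $G=0$ if $v=0$. Projecting the error gives
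$$\|\widehat\beta-\beta^*\|_2^2\ge\|v\|_2^2-2\sigma\|v\|_2G+\sigma^2\|w\|_2^2-\sigma^2\|Pw\|_2^2 .$$

We have $T_s(\beta^*)\le\sigma^2\|w\|_2^2$ and $2\sigma\|v\|_2G\le\|v\|_2^2/2+2\sigma^2G^2$. The vector $\bar\beta=P\beta^*+(I-P)\widehat\beta$ is a function of $Y$, and on the event in (1) it satisfies
$$\|\bar\beta-\beta^0\|_2^2=\|v\|_2^2+\sigma^2\|Pw\|_2^2\le\sigma^2\big(4G^2+2\varepsilon\|w\|_2^2+3\|Pw\|_2^2\big).$$
The right side has mean at most $\sigma^2(4+2\varepsilon D+3n)\le9\varepsilon D\sigma^2=s/24$. Thus $\|\bar\beta-\beta^0\|_2^2\le s/4$ with probability at least $2/3-1/6=1/2$.

Let $\widehat J_i$ maximize $\bar\beta_j$ over $j\in B_i$. A block with $\widehat J_i\ne J_i$ contributes at least $1/2$ to $\|\bar\beta-\beta^0\|_2^2$. So with probability at least $1/2$, at least $s/2$ blocks are correct. $\square$

## Appendix B: Proof of Lemma 3

Since $T_s\le T_1$, the procedure is also $(1,\varepsilon)$-accurate. Use the prior (3) with a single block of size $d$, and write $W_r$ for the scores (4). Let $b_r$ be the mutual information between $J$ and the responses in rounds $1,\dots,r$.

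Under the product of the marginal laws, $1+W_r$ has mean at most $2$. The variational formula for relative entropy therefore gives
$$\mathbb E\log(1+W_r)\le b_{r-1}+\log2. \tag{10}$$

The signal in round $r$ has squared norm at most $\gamma n_rW_r$. Since $\mathbb EW_1\le1$, the Gaussian channel bound gives $b_1\le(n_1/2)\log(1+\gamma)\le C\eta n_1$.

For $r\ge2$, put $k=\lceil\log(1+W_r)\rceil$. By (10), $\mathbb Ek\le b_{r-1}+2$. As $k$ is a nonnegative integer, its entropy is at most $1+\mathbb Ek$. Given $k$ and the earlier responses, the signal has squared norm at most $\gamma n_re^k$ and is independent of the new noise. Hence
$$b_r-b_{r-1}\le1+\mathbb Ek+\frac{n_r}{2}\big(\log(1+\gamma)+\mathbb Ek\big).$$

Set $\bar b_r=1+\eta+b_r$. The last display gives $\bar b_r\le(1+Cn_r)\bar b_{r-1}$ when $n_r\ge1$, and this is trivial when $n_r=0$. Also $\bar b_1\le\eta(2\rho+Cn)$. Lemma 2 and (10) give $\bar b_R\ge\frac14\log d\ge\ell/8$. By the arithmetic–geometric mean inequality,
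$$\frac{\rho^R}{8}\le(2\rho+Cn)\Big(1+\frac{Cn}{R-1}\Big)^{R-1}.$$

Suppose that $Cn\le R\rho/20$. Since $1+\rho/10\le\rho/2$, the right side is at most $(2+R)2^{1-R}\rho^R$. This is a contradiction for $R\ge8$. $\square$

## Appendix C: Proof of Lemma 4

**Part (a).** Put $\omega_j=\min\{1,(\beta_j^*/\nu)^2\}$, so that $\sum_j\omega_j\le s+T/\nu^2\le F$. For a cell $S$, let $\Omega_S$ be the sum of $\omega_j\omega_{j'}$ over ordered pairs of distinct elements of $S$. Then
$$\mathbb E\sum_S\Omega_S\le F^2/K\le\delta s\zeta^4 .$$

Since $\omega_j^2\le\omega_j\omega_{j_S}$ for $j\in S$, we have $\Omega_S\ge(\sum_{j\in S\setminus j_S}\omega_j)^2$. A cell that violates the first condition in (8) therefore has $\Omega_S\ge\zeta^4$, and the expected number of such cells is at most $\delta s$. Each non-leader with $|\beta_j^*|>\nu$ contributes at least $1$ to $\sum_S\Omega_S$, so their expected number is also at most $\delta s$.

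Now fix the cells, and let $S$ satisfy the first condition in (8). Consider one of its bins. Apply a union bound to the coordinates outside $S$ that exceed $\nu$ in modulus, and Chebyshev's inequality to the signed sum of the remaining coordinates other than $j_S$. The absolute response then differs from $a_S$ by more than $\nu$ with probability at most
$$\frac{F}{\lceil16F\rceil}+\zeta^2\le\frac18 .$$
The median fails with probability at most $2^B8^{-B/2}=2^{-B/2}\le\delta s/K$. Summing over the cells accounts for the last $\delta s$.

**Part (b).** We use the compensation argument of [14]. Let $H$ index the $s$ largest entries of $\beta^*$ in modulus, so that $\|\beta^*_{H^c}\|_2^2\le T$. The entries in $H$ of modulus at most $11\nu$ contribute at most $121s\nu^2$.

Let $k$ be the number of entries in $H\setminus(\mathcal F\cup\mathcal E)$ of modulus greater than $11\nu$. If $k=0$ we are done. Otherwise, each such entry leads a good cell that was not selected. It therefore has modulus at most $t+\nu$, where $t$ is the smallest value of $\widehat a_S$ among the selected cells. In particular, $t>10\nu$.

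At least $3s/2$ selected cells are good. Their leaders have modulus at least $t-\nu>9\nu$, and so belong to $\mathcal F$. At most $s-k$ of these leaders lie in $H$. Hence at least $s/2+k\ge3k/2$ of them lie in $\mathcal F\setminus H$, and their squared mass is at least
$$\tfrac32k(t-\nu)^2\ge k(t+\nu)^2 .$$
Removing this mass from $\|\beta^*_{H^c}\|_2^2$ compensates for the $k$ missed entries. $\square$
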